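\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{queintro*}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\bar{\partial}}}
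\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}

\title{Compact complex manifolds with prescribed formal bigraded models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct compact complex manifolds whose pluripotential homotopy type is prescribed in all degrees. It is the cohomology of $S^3\times S^3$, tensored with the invariants of any cohomologically rigid group acting on a complex torus. This gives a converse to the theorem of Deligne, Griffiths, Morgan and Sullivan for a classical family of spaces. For instance, a compact connected Lie group has the rational cohomology ring of a compact $\del\delbar$-manifold if and only if its odd Betti numbers are even. In all large even complex dimensions, the least total Betti number of a $\del\delbar$-manifold is eight, and it is attained with $b_1=b_2=0$.
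\end{abstract}
\maketitle

\section*{Introduction}

The forms on a compact complex manifold $X$ make up a commutative bigraded bidifferential algebra (cbba) $A_X$. In \cite{Ste23}, Stelzig develops the homotopy theory of these algebras and ends with a question of Sullivan on the homotopy types that admit such a bigraded model. Behind that algebraic problem lies a geometric
\begin{queintro*}
Which bigraded models are realized by compact complex manifolds?
\end{queintro*}

The first case to consider is that of models with zero differentials. A manifold with such a model is called strongly formal \cite{MS24}. It satisfies the $\del\delbar$-Lemma, or in short, it is a $\del\delbar$-manifold. By \cite{DGMS75}, $\del\delbar$-manifolds are formal and their cohomology has a Hodge decomposition, so their odd Betti numbers are even. Little is known in the converse direction. The standard examples are bimeromorphic to K\"ahler manifolds and have $b_2>0$, while a space like $SU(3)\times SU(3)$ or $S^3\times S^3\times S^{20}$ passes the tests of \cite{DGMS75} and has no cohomology in degree two.

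We realize a family of models which includes these. Let $Z$ be a compact complex torus, possibly a point, and let $\Aut(Z)$ be its automorphism group as a complex Lie group. Call a subgroup $\Pi\subseteq\Aut(Z)$ \textbf{rigid} if it is finitely generated, acts semisimply on $H(Z):=H^*(Z;\C)$, and satisfies $H^1(\Pi;H(Z))=0$. Finite groups are rigid, and so are irreducible lattices of higher rank.

\begin{thmintro}\label{thm:A}
Let $\Pi\subseteq \Aut(Z)$ be rigid. There exist a connected compact complex manifold $X$ of dimension $3+\dim Z$ and a pluripotential quasi-isomorphism of cbba's with real structure
\[
\bigl(\Lambda(\Omega,\bar\Omega)\otimes H(Z)^\Pi,\ \del=\delbar=0\bigr)\longrightarrow A_X,\qquad |\Omega|=(3,0).
\]
In particular, $X$ is a strongly formal $\del\delbar$-manifold. Its rational cohomology ring is $H^*(S^3\times S^3;\Q)\otimes H^*(Z;\Q)^\Pi$.
\end{thmintro}

The model is prescribed in every degree, and the dimension of $X$ is the one dictated by Poincar\'e duality. Suitable choices of $\Pi$ show that, for the following spaces, the obstructions of \cite{DGMS75} are the only ones on the level of rational models.

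\begin{thmintro}\label{thm:B}
Let $M$ be a finite product of compact connected Lie groups, spheres of positive dimension, and complex, quaternionic or octonionic projective spaces. Assume that some factor is $S^3$ or a non-abelian Lie group. The following are equivalent:
\begin{enumerate}
\item The odd Betti numbers of $M$ are even.
\item $M$ has the rational cohomology ring of a compact $\del\delbar$-manifold.
\item $M$ has the rational minimal model of a strongly formal compact complex manifold.
\end{enumerate}
\end{thmintro}

Sullivan also asked how small the total Betti number of a compact complex $n$-fold can be, see \cite{AM19}. Hopf manifolds have total Betti number four, and the complex structures on $S^6$ found by Alp\"oge and Claude (see \cite{Eng26}) give two. For K\"ahler manifolds the minimum is $n+1$. Let $\beta(n)$ be the minimum over all compact $\del\delbar$-manifolds of complex dimension $n$.

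\begin{thmintro}\label{thm:C}
One has $\beta(3)=4$ and $\beta(n)\leq 8$ for all $n$. For even $n\geq 512$ one has $\beta(n)=8$, and the minimum is attained by a manifold with $b_1=b_2=0$. For odd $n\geq 512$ the same holds, unless some $\del\delbar$-manifold has the rational cohomology of $S^n\times S^n$.
\end{thmintro}

The main technical input turns the computation of Dolbeault cohomology into a problem about an \emph{arbitrary} closed oriented three-manifold. Let $G=\PSL_2(\C)$, with complex Lie algebra $\fg$ and maximal compact subgroup $K\cong SO(3)$, and let $\Phi\subseteq K$ be a Klein four-group. For a torus $Z$, put
\[
C:=\Lambda\fg^*\otimes H(Z),
\]
with $\fg^*$ in bidegree $(1,0)$. This is a bigraded representation of $\Phi\times\Aut(Z)$.

\begin{thmintro}\label{thm:D}
Let $N$ be a closed connected oriented three-manifold and $\rho:\pi_1(N)\to\Phi\times \Aut(Z)$ any homomorphism. There is a compact complex manifold $X$, covered by $G\times Z$, with
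\[
H^{p,q}_{\delbar}(X)\cong\bigoplus_{a=0}^3H^a(N;C^{p,q-a})\qquad\text{for all }p,q.
\]
\end{thmintro}

The idea is as follows. A flat torus bundle has the invariants of its monodromy in its cohomology, but it usually has many other classes, coming from the twisted cohomology of the base. If the base is a quotient $\Gamma\backslash G$, these classes come from a three-manifold, where they can be removed by surgery. Two difficulties remain. First, Dolbeault cohomology also sees every holomorphic representation of $G$. We exclude these contributions by giving $N$ a hyperbolic orbifold structure which is very large compared to the monodromy. Second, $\Gamma\backslash G$ carries holomorphic one-forms which are not closed. These disappear when part of the monodromy acts on $G$ from the right, through $\Phi$.

\textbf{Related works.}
The realization problem is surveyed in \cite{Ste25}, and obstructions for conditions weaker than the $\del\delbar$-Lemma are found in \cite{SW22}. Friedman proved the $\del\delbar$-Lemma for general Clemens threefolds, which have $b_2=0$ \cite{Fri19}. Cutting down the cohomology of a torus by monodromy is the mechanism behind the solvmanifolds of Nakamura \cite{Nak75}, studied by Kasuya and Angella--Kasuya \cite{Kas13}, \cite{AK17}. There the base is a torus, so the monodromy is abelian and $b_1$ and $b_2$ are positive. Such bundles can have few Betti numbers as well. What is new here is that arbitrary rigid monodromy is allowed, and that the base contributes nothing in degrees one and two.

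Several ingredients are classical. Twisting a lattice in $\SL_2(\C)$ by an action from the right is due to Ghys \cite{Ghy95}. Lemma \ref{lem:Ktypes} is a version of a theorem of Akhiezer \cite{Akh97}. Lemma \ref{lem:vanishing} perturbs the vanishing argument of Matsushima--Murakami and Raghunathan \cite{MM63}, \cite{Rag65}. Proposition \ref{prop:surgery} uses Wall's way of realizing intersection forms \cite{Wal70}, and Proposition \ref{prop:large} combines the universality of the Borromean rings \cite{HLMW87} with the expanding maps of Epstein and Shub \cite{ES68}.

\textbf{Omissions:}
We do not answer the opening question in general, even for formal models. Our manifolds have infinite fundamental group. The results concern their algebras of forms, and we do not claim that $M$ itself in Theorem \ref{thm:B} carries a complex structure satisfying the $\del\delbar$-Lemma. The factor $S^3\times S^3$ cannot be removed by the present method, see Section \ref{sec:question}.

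\textbf{Notations and conventions:}
We follow \cite{Ste23}. A pluripotential quasi-isomorphism is a map inducing isomorphisms in Bott--Chern and Aeppli cohomology. For bounded bicomplexes it suffices that it induces isomorphisms in $H_\delbar$ and $H_\del$ \cite[Theorem C]{Ste23}. We identify $H(Z)$ with the algebra of constant forms on $Z$, and $\Lambda\fg^*$ with the left-invariant holomorphic forms on $G$. The space $\HH^3=G/K$ has curvature $-1$. Lattices in $G$ may have torsion. Representations of discrete groups are complex and finite-dimensional, and we identify them with local systems.

\section{Surgeries and branched coverings}

\subsection{Killing twisted homology}

\begin{prop}\label{prop:surgery}
Let $\Delta$ be a finitely generated group and $\cW$ a finite set of irreducible representations of $\Delta$, closed under duals, with $H^1(\Delta;W)=0$ for all $W\in\cW$. There exist a closed connected oriented three-manifold $N$ and a surjection $\pi_1(N)\to\Delta$ such that
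\[
H^1(N;W)=H^2(N;W)=0\qquad\text{for all }W\in\cW.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: A handlebody.} Write $\Delta$ as a quotient of a finitely generated free group $F$. A crossed homomorphism $f:F\to W$ descends to $\Delta$ if and only if $f(w)=0$ for every relation $w$. These are linear conditions on a finite-dimensional space, so finitely many relations $w_1,\dots,w_r$ suffice for all $W\in\cW$.

Let $U$ be an oriented four-dimensional handlebody with one $0$-handle, a $1$-handle for each generator of $F$, and $2$-handles attached along a framed link $\ell_1,\dots,\ell_r$ representing $w_1,\dots,w_r$. Put $N=\del U$. Since $U$ is obtained from $N$ by attaching handles of index at least two, $N$ is connected and $\pi_1(N)\to\pi_1(U)\to\Delta$ is onto.

By the choice of the $w_i$ we have $H^1(U;W)=0$ for all $W\in\cW$. Hence also $H_1(U;W)=H^1(U;W^*)^*=0$. The space $H_2(U;W)\subseteq W^r$ is the kernel of the cellular boundary map, and
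\begin{equation}\label{eq:dim}
\dim H_2(U;W)=\chi(U)\dim W-\dim H_0(U;W).
\end{equation}
The last term is $1$ if $W$ is trivial and $0$ otherwise. So $H_2(U;W)$ and $H_2(U;W^*)$ have the same dimension. In the exact sequence
\[
H_2(U;W)\longrightarrow H_2(U,N;W)\longrightarrow H_1(N;W)\longrightarrow 0,
\]
the middle term is dual to $H_2(U;W^*)$, and the first map is the adjoint of the intersection pairing
\[
\lambda^W:H_2(U;W)\times H_2(U;W^*)\longrightarrow\C.
\]
We have $H^1(N;W)=H_1(N;W^*)^*$ and $H^2(N;W)\cong H_1(N;W)$. It therefore suffices to make all $\lambda^W$ non-degenerate.

\textbf{Step 2: Changing the link.} Given indices $i,j$ and $g\in\Delta$, push a finger out of $\ell_i$ along a path representing $g$ and through $\ell_j$, carrying the framing along. This does not change the cellular chain complex of $U$. The trace of this regular homotopy has one double point, whose sign we may choose. Two-cycles in the new handlebody are obtained from the old ones by inserting the trace. So for $x\in H_2(U;W)$ and $y\in H_2(U;W^*)$, the number $\lambda^W(x,y)$ changes by the contribution of the double point, which is
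\[
\pm\bigl(\langle y_j,gx_i\rangle+\langle gy_i,x_j\rangle\bigr),
\]
compare the proof of \cite[Theorem 5.8]{Wal70}. Repeating this, for any $r\times r$ matrix $B$ over $\Z\Delta$ we obtain a handlebody whose intersection pairings are
\[
\lambda_B^W(x,y)=\lambda^W(x,y)+\mu^W_B(x,y),\qquad \mu^W_B(x,y):=\langle y,Bx\rangle+\langle By,x\rangle,
\]
simultaneously for all $W$.

\textbf{Step 3: A generic choice.} Fix $W$. We claim that $\mu^W_B$ is non-degenerate on $H_2(U;W)\times H_2(U;W^*)$ for some matrix $B$ over $\C\Delta$.

If $W\not\cong W^*$, the map $\C\Delta\to\End(W)\times\End(W^*)$ is onto by the density theorem. Then every bilinear pairing is of the form $\mu_B^W$, and the claim follows.

If $W\cong W^*$, identify them by an invariant bilinear form, which is $\epsilon$-symmetric for some $\epsilon=\pm1$. Since $\C\Delta\to\End(W)$ is onto, every $\epsilon$-symmetric form on $W^r$, and hence on $H_2(U;W)$, is of the form $\mu_B^W$. For $\epsilon=1$ there is a non-degenerate one. For $\epsilon=-1$, the representation $W$ is non-trivial and of even dimension. Then $H_2(U;W)$ has even dimension by \eqref{eq:dim}, so again there is a non-degenerate one. This proves the claim.

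For such $B$, the pairing $\lambda^W_{tB}$ is non-degenerate for large $t$. Choose a finite subset of $\Delta$ containing the supports of these matrices for all $W\in\cW$, and consider all matrices $B$ supported there. Then $\prod_W\det\lambda_B^W$ is a non-zero polynomial in the coefficients of $B$. It does not vanish at some integral point, and this point gives the required link.
\end{proof}

\subsection{Large hyperbolic structures}

Let $\cB\subseteq S^3$ be the Borromean rings. We use two known facts.
\begin{enumerate}
\item The orbifold with underlying space $S^3$ and cone angle $\pi$ along $\cB$ is Euclidean. The one with cone angle $\pi/2$ is hyperbolic \cite[Chapter 13]{Thu80}, \cite{HLMW87}.
\item Every closed connected oriented three-manifold is a finite covering of $S^3$ branched over $\cB$, with all branching indices in $\{1,2,4\}$ \cite{HLMW87}.
\end{enumerate}

\begin{prop}\label{prop:large}
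Let $N$ be a closed connected oriented three-manifold. There is a length metric $d_0$ on $N$ with the following property. For every $\delta>0$ there exist a cocompact lattice $\Gamma\subseteq G$ and a $\delta$-Lipschitz homeomorphism $\Gamma\backslash\HH^3\to (N,d_0)$.
\end{prop}

\begin{proof}
Let $d_{\mathrm{euc}}$ and $d_{\mathrm{hyp}}$ be the two cone metrics on $(S^3,\cB)$. Both are glued from finitely many geodesic simplices. Identifying the two pairs by a piecewise linear homeomorphism, we may assume $d_{\mathrm{euc}}\leq c\, d_{\mathrm{hyp}}$ for some constant $c$. Let $f:N\to S^3$ be a branched covering as in (2), and let $d_0$ be the length metric pulled back from $d_{\mathrm{euc}}$.

Write $(S^3,d_{\mathrm{euc}})=\R^3/\Sigma$, where $\Sigma$ is a crystallographic group with translation lattice $L$ and point group $P$ of order $s$. Since $s$ annihilates $H^1(P;\R^3/L)$, we can choose the origin so that the translation parts of all elements of $\Sigma$ lie in $\frac1sL$. For positive $k\equiv 1\pmod s$, the homothety $x\mapsto kx$ then conjugates $\Sigma$ into itself. It induces an orbifold covering
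\[
m_k:\R^3/\Sigma\longrightarrow\R^3/\Sigma
\]
which multiplies lengths by $k$. As a map of $S^3$, it is a covering branched over $\cB$. It maps $\cB$ to $\cB$, and its index is $1$ along $\cB$ and $2$ along the other components of $m_k^{-1}(\cB)$.

Consequently $m_k\circ f$ is again branched over $\cB$ with indices in $\{1,2,4\}$. The pull-back $d_k$ of $d_{\mathrm{hyp}}$ along this map is a hyperbolic cone metric with cone angles in $\{\pi/2,\pi,2\pi\}$. So $(N,d_k)$ is a closed oriented hyperbolic orbifold, and hence of the form $\Gamma\backslash\HH^3$. The pull-back of $d_{\mathrm{euc}}$ along the same map is $kd_0$. Therefore $d_0\leq (c/k)\,d_k$, and we take $k$ large.
\end{proof}

In this situation the map $\HH^3\to N$ lifts to the universal covering $\widetilde N$. The lift is equivariant for a surjection $\Gamma\to\pi_1(N)$, and this surjection kills every element with a fixed point in $\HH^3$.

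\begin{definition}
Let $W$ be a representation of a cocompact lattice $\Gamma\subseteq G$. A \textbf{metric} on $W$ is a smooth $\Gamma$-equivariant map $h$ from $\HH^3$ to the positive definite Hermitian forms on $W$. Put $\psi=-\frac12h^{-1}dh$. The \textbf{slope} of $h$ is the supremum of the operator norms $\|\psi(v)\|_h$ over all unit tangent vectors $v$.
\end{definition}

The flat connection is the sum of $\psi$ and a unitary connection. The dual metric on $W^*$ has the same slope as $h$.

\begin{cor}\label{cor:slope}
Given finitely many representations of $\pi_1(N)$ and $\varepsilon>0$, the lattice $\Gamma$ in Proposition \ref{prop:large} can be chosen so that each of them, as a representation of $\Gamma$, has a metric of slope at most $\varepsilon$.
\end{cor}

\begin{proof}
Using a Lipschitz partition of unity, choose a Lipschitz Hermitian metric on each of the flat bundles over $(N,d_0)$. By compactness there is a constant $c_1$ such that the lifted metrics satisfy $h_0(y)\leq e^{c_1d_0(x,y)}h_0(x)$ for $x,y\in\widetilde N$. Pulling back to $\HH^3$ and putting $\eta=c_1\delta$, we get
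\[
e^{-\eta}h_0(x)\leq h_0(y)\leq e^{\eta}h_0(x)\qquad\text{whenever }d(x,y)\leq1.
\]
Fix a smooth $G$-invariant kernel $\kappa(x,y)\geq0$, supported in $\{d(x,y)\leq 1\}$, with $\int\kappa(x,y)\,dy=1$. Then $h(x)=\int\kappa(x,y)h_0(y)\,dy$ is a metric, and for a unit vector $v$ at $x$,
\[
dh(v)=\int d_x\kappa(v)\,\bigl(h_0(y)-h_0(x)\bigr)\,dy.
\]
Hence $\pm dh(v)\leq c_2(e^\eta-1)e^\eta\, h(x)$, where $c_2$ depends only on $\kappa$. So the slope tends to zero with $\delta$.
\end{proof}

\section{Twisted quotients}

\subsection{A vanishing theorem}

The irreducible holomorphic representations of $G$ are $S_j=\operatorname{Sym}^{2j}\C^2$ for integers $j\geq0$. They are self-dual, and their restrictions are exactly the irreducible representations of $K$. In this subsection and the next, $\Gamma'\subseteq G$ is a torsion-free cocompact lattice, and
\[
N'=\Gamma'\backslash\HH^3,\qquad Y=\Gamma'\backslash G.
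\]
The point of the following Lemma is that one bound on the slope works for all $j$ and all $\Gamma'$.

\begin{lem}\label{lem:vanishing}
If a representation $W$ of $\Gamma'$ has a metric of slope at most $1/5$, then $H^*(N';W\otimes S_j)=0$ for all $j\geq1$.
\end{lem}

\begin{proof}
By Poincar\'e duality, and since $W^*$ satisfies the same hypothesis, it suffices to treat degrees $0$ and $1$.

Identify the flat bundle of $S_j$ with $Y\times_KS_j$, and give it the metric and unitary connection coming from a $K$-invariant inner product. The tangent space of $\HH^3$ at the base point is $i\fk$, with orthonormal basis one half times the Pauli matrices. These act on $S_j$ by Hermitian operators $J_1,J_2,J_3$ with
\[
[J_k,J_l]=i\sum_m\epsilon_{klm}J_m,\qquad \sum_kJ_k^2=j(j+1).
\]
Write $e^k$ for exterior multiplication by the dual basis and $\iota_k$ for its adjoint. The flat differential on forms with values in $W\otimes S_j$ is
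\[
d=D+T+\Psi,\qquad D=\sum_k e^k\nabla_k,\quad T=\sum_k e^kJ_k,\quad \Psi=\sum_k e^k\psi_k.
\]
Here $\nabla$ is the tensor product of the Levi-Civita connection and the two unitary connections, $T$ is parallel, and $\|\psi_k\|\leq1/5$.

Since $T$ is parallel and $e^k\iota_l+\iota_le^k=\delta_{kl}$, we have
\[
DT^*+T^*D=\sum_kJ_k\nabla_k=-(D^*T+TD^*).
\]
So the mixed terms cancel, and for every form $\alpha$ the $L^2$-norms satisfy
\begin{equation}\label{eq:bochner}
\|(D+T)\alpha\|^2+\|(D+T)^*\alpha\|^2=\|D\alpha\|^2+\|D^*\alpha\|^2+(Q\alpha,\alpha),
\end{equation}
where
\[
Q=TT^*+T^*T=j(j+1)+\sum_{k,l}e^k\iota_l[J_k,J_l].
\]
On $0$-forms, $Q=j(j+1)$. On $1$-forms, $Q=j(j+1)-\sum_mR_m\otimes J_m$, where the matrices $(R_m)_{kl}=-i\epsilon_{mkl}$ are the operators $J_m$ of the representation $S_1$. Comparing Casimir operators, $\sum_m R_m\otimes J_m$ acts on the summands of $S_1\otimes S_j=S_{j+1}\oplus S_j\oplus S_{j-1}$ by $j$, $-1$ and $-j-1$. Thus $Q\geq j^2\geq1$ in both degrees.

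Now let $\alpha$ be harmonic of degree $0$ or $1$. Then $(D+T)\alpha=-\Psi\alpha$ and $(D+T)^*\alpha=-\Psi^*\alpha$. Since $\|\Psi\|\leq3/5$, equation \eqref{eq:bochner} gives $\|\alpha\|^2\leq\frac{18}{25}\|\alpha\|^2$. Hence $\alpha=0$.
\end{proof}

\subsection{Dolbeault cohomology of flat bundles}

Let $\pi:G\to\HH^3$ be the projection. We use the same letter for $Y\to N'$.

\begin{lem}\label{lem:Ktypes}
If a representation $W$ of $\Gamma'$ has a metric of slope at most $1/5$, then $\alpha\mapsto(\pi^*\alpha)^{0,a}$ induces an isomorphism $H^a(N';W)\cong H^{0,a}_\delbar(Y;W)$ for all $a$.
\end{lem}

\begin{proof}
The group $K$ acts on the Dolbeault complex $A^{0,*}(Y;W)$ by right translations, and the cohomology is a finite-dimensional continuous representation of $K$. We compute its isotypic components.

Let $\fg_\R$ be the real Lie algebra of $G$. Then
\[
\fg_\R\otimes\C=\fg^{1,0}\oplus\fg^{0,1}=(\fk\otimes\C)\oplus\fg^{0,1},
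\]
and $\fg^{0,1}$ is an ideal. Put $U_j=C^\infty(Y;W)\otimes S_j$, with $G$ acting diagonally. The relative Lie algebra complex $\Hom_K(\Lambda^*(\fg_\R/\fk),U_j)$ is the de Rham complex of $N'$ with coefficients in $W\otimes S_j$, see \cite[Chapter VII, \S2]{BW00}. By the second decomposition above, restricting cochains to $\fg^{0,1}$ is an isomorphism of complexes onto $\Hom_K(\Lambda^*\fg^{0,1},U_j)$. As $S_j$ is holomorphic, $\fg^{0,1}$ acts trivially on it, so the latter complex is $(A^{0,*}(Y;W)\otimes S_j)^K$.

Taking $K$-invariants commutes with cohomology, by averaging. We obtain
\[
\bigl(H^{0,a}_\delbar(Y;W)\otimes S_j\bigr)^K\cong H^a(N';W\otimes S_j).
\]
The right-hand side vanishes for $j\geq1$ by Lemma \ref{lem:vanishing}. So $K$ acts trivially on $H^{0,a}_\delbar(Y;W)$. For $j=0$, the isomorphism is the map in the statement.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:D}]
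By Corollary \ref{cor:slope}, we can write $N=\Gamma\backslash\HH^3$ in such a way that every $C^{p,b}$ has a metric of slope at most $1/5$. Denote by $(\sigma,\tau):\Gamma\to\Phi\times\Aut(Z)$ the composition of $\Gamma\to\pi_1(N)$ with $\rho$. Let $\Gamma$ act holomorphically on $G\times Z$ by
\[
\gamma\cdot(g,z)=\bigl(\gamma g\sigma(\gamma)^{-1},\tau(\gamma)z\bigr).
\]
The projection $G\times Z\to G/K$ is proper, and it is equivariant because $\Phi\subseteq K$. So the action is properly discontinuous and cocompact. If $\gamma$ fixes $(g,z)$, it fixes a point of $\HH^3$. Then $\sigma(\gamma)=1$, and $\gamma g=g$ forces $\gamma=1$. Thus
\[
X:=\Gamma\backslash(G\times Z)
\]
is a connected compact complex manifold.

By Selberg's Lemma, there is a torsion-free normal subgroup $\Gamma'\subseteq\Gamma$ of finite index which is contained in $\ker\sigma$. The finite covering $X'=\Gamma'\backslash(G\times Z)$ of $X$ is a flat bundle over $Y$ with fibre $Z$.

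The forms on $G\times Z$ that are invariant under translations of $Z$ make up the complex $A^{0,*}(G)\otimes C$. Its differential is $\delbar\otimes1$, since the elements of $C$ are $\delbar$-closed. Taking $\Gamma'$-invariants gives an inclusion of complexes
\[
\bigoplus_bA^{0,*-b}(Y;C^{p,b})\subseteq A^{p,*}_{X'}.
\]
Both sides are global sections of complexes of fine sheaves on $Y$. Over a polydisc in $Y$, the inclusion is a quasi-isomorphism by the K\"unneth formula. Hence it is a quasi-isomorphism globally. Together with Lemma \ref{lem:Ktypes}, we obtain an isomorphism
\begin{equation}\label{eq:comparison}
\bigoplus_aH^a(N';C^{p,q-a})\longrightarrow H_\delbar^{p,q}(X'),
\end{equation}
induced by the map $\alpha\otimes c\mapsto(\pi^*\alpha)^{0,a}\wedge c$ from $C$-valued forms on $\HH^3$ to forms on $G\times Z$.

This map is $\Gamma$-equivariant, so we may take invariants under the finite group $\Gamma/\Gamma'$ in \eqref{eq:comparison}. On the right we get $H^{p,q}_\delbar(X)$. On the left we get $\bigoplus_aH^a(N;C^{p,q-a})$, because $N$ is the quotient of $N'$ by this group and the local systems are pulled back from $N$.
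\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Delta=\Phi\times\Pi$. The representation $C$ of $\Delta$ is semisimple. It is self-dual, by the Killing form on $\fg$ and Poincar\'e duality on $Z$. Since $\Phi$ is finite,
\[
H^1(\Delta;C)=(\Lambda\fg^*)^\Phi\otimes H^1(\Pi;H(Z))=0.
\]
Apply Proposition \ref{prop:surgery} to the irreducible constituents of $C$. We obtain $N$ and a surjection $\rho:\pi_1(N)\to\Delta$ with $H^1(N;C)=H^2(N;C)=0$. Let $X$ be the manifold constructed from $(N,\rho)$ in the proof of Theorem \ref{thm:D}.

A non-trivial irreducible local system on $N$ has no cohomology in degrees $0$ and $3$. Therefore
\[
H^0(N;C)=C^\Delta,\qquad H^3(N;C)=[\vol]\otimes C^\Delta,
\]
where $\vol$ is the hyperbolic volume form. As representations of $\Phi$, both $\fg^*$ and $\Lambda^2\fg^*$ are the sum of the three non-trivial characters. The line $\Lambda^3\fg^*$ is spanned by a bi-invariant holomorphic volume form $\Omega$. Thus
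\[
C^\Delta=(\C\oplus\C\Omega)\otimes H(Z)^\Pi.
\]
The form $(\pi^*\vol)^{0,3}$ is left-invariant. It is non-zero because $\fg^{0,1}$ is a complement of $\fk\otimes\C$. So it is a non-zero multiple of $\bar\Omega$.

Now $\Lambda(\Omega,\bar\Omega)\otimes H(Z)^\Pi$ is a bigraded algebra of closed $\Gamma$-invariant forms on $G\times Z$, and hence a sub-cbba of $A_X$. By \eqref{eq:comparison} and the above, its inclusion induces an isomorphism in $H_\delbar$. The subalgebra is stable under conjugation, so the inclusion also induces an isomorphism in $H_\del$. It is therefore a pluripotential quasi-isomorphism. In particular $H_{BC}(X)\to H_A(X)$ is an isomorphism, which gives the $\del\delbar$-Lemma.

It remains to identify the rational structure. Multiplication by $2$ on $Z$ induces a self-map of $X$. On $H^*(X;\C)$, its eigenspace for the eigenvalue $2^k$ is $\Lambda(\Omega,\bar\Omega)\otimes H^k(Z)^\Pi$, so this graded subspace is defined over $\Q$. Taking $k=0$, the subalgebra $\Lambda(\Omega,\bar\Omega)$ is defined over $\Q$, and its rational form is an exterior algebra on two classes of degree three. Taking the part of degree $k$ for each $k$, the subalgebra $H(Z)^\Pi$ is defined over $\Q$. Restriction to $\{1\}\times Z$ identifies its rational form with $H^*(Z;\Q)^\Pi$.
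\end{proof}

\begin{rem}
The covering $X'$ carries the non-closed holomorphic one-forms in $\fg^*$. So it does not satisfy the $\del\delbar$-Lemma, and $X$ is not bimeromorphic to a K\"ahler manifold.
\end{rem}

\section{Examples and applications}

\subsection{Rigid groups}

By the K\"unneth formula, a product of rigid groups is rigid on the product of the tori. A subgroup of $\Aut(Z)$ which has a rigid subgroup of finite index is rigid. Indeed, semisimplicity passes to finite extensions, and restriction to a subgroup of finite index is injective on $H^1$ in characteristic zero.

We also use a theorem of Margulis \cite[Chapter IX]{Mar91}. Let $\Pi$ be an irreducible lattice in a connected semisimple linear Lie group of real rank at least two without compact factors. Then $\Pi$ is finitely generated, and $H^1(\Pi;W)=0$ for every finite-dimensional complex representation $W$. In particular, all such representations are semisimple. This applies to $\SL_m(\Z[i])\subseteq \SL_m(\C)$ for $m\geq3$.

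Let $E=\C/\Z[i]$.

\begin{lem}\label{lem:examples}
The following groups are rigid and have the indicated rational algebras of invariants.
\begin{enumerate}
\item For odd $m\geq3$, the group $\SL_m(\Z[i])$ acting on $E^m$, with invariants $H^*(S^m\times S^m;\Q)$.
\item For $m\geq1$, the group $\GL_m(\Z[i])$ acting on $E^m$, with invariants $H^*(S^{2m};\Q)$.
\item For $m,k\geq1$, the group $\GL_m(\Z[i])^k\rtimes\mathfrak S_k$ acting on $E^{mk}$, with invariants $\Q[x]/(x^{k+1})$, where $|x|=2m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=\C^m$. The group $\SL_m(\Z[i])$ is Zariski dense in $\SL_m(\C)$, regarded as a real algebraic group. So $H^{p,q}(E^m)=\Lambda^pV^*\otimes\Lambda^q\bar V^*$ is irreducible under it, and is trivial exactly when $p,q\in\{0,m\}$. The invariants are spanned by $1,u,\bar u,u\bar u$, where $u=dz_1\wedge\dots\wedge dz_m$. This gives the algebra in (1). A matrix of determinant $i$ fixes only the span of $1$ and $u\bar u$, which gives the algebra in (2). The algebra in (3) consists of the symmetric elements of $\Q[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$, and these are spanned by the powers of $x=x_1+\dots+x_k$.

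Rigidity follows from the remarks above, except for $\Pi=\GL_2(\Z[i])$ and the groups built from it in (3). For this $\Pi$ we have already seen semisimplicity. Let $F_1$ be the finite group of monomial matrices in $\Pi$, and let $F_2$ be the dihedral group of order $12$ generated by
\[
w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad r=\begin{pmatrix}-1&1\\0&1\end{pmatrix}.
\]
The group generated by $F_1$ and $F_2$ contains all diagonal and elementary matrices. It equals $\Pi$, since $\Z[i]$ is Euclidean. Thus $\Pi$ is generated by finitely many elements of finite order, and $H^1(\Pi;\C)=0$.

For $p\neq q$, the central element $i$ acts on $H^{p,q}(E^2)$ by a scalar different from $1$, so this module has no cohomology. There remains $W=H^{1,1}(E^2)$, the space of sesquilinear forms on $V$. Both $F_1$ and $F_2$ act irreducibly on $V$, so $W^{F_1}$ and $W^{F_2}$ are lines. They are distinct because $r$ is not unitary. Hence they span the two-dimensional space $W^w$.

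A one-cocycle defines an affine action of $\Pi$ on $W$. The finite groups $F_1$ and $F_2$ have fixed points $v_1$ and $v_2$. As $w\in F_1\cap F_2$, we have $v_1-v_2\in W^w=W^{F_1}+W^{F_2}$. So the fixed points can be chosen equal, and the cocycle is a coboundary.
\end{proof}

\begin{ex}\label{ex:small}
For $Z$ a point, Theorem \ref{thm:A} gives a $\del\delbar$-threefold whose only non-zero Hodge numbers are $h^{0,0}=h^{3,0}=h^{0,3}=h^{3,3}=1$. For $m\geq1$, Lemma \ref{lem:examples}(2) gives a $\del\delbar$-manifold of dimension $m+3$ with the rational cohomology of $S^3\times S^3\times S^{2m}$. Its Hodge polynomial is
\[
\sum h^{p,q}s^pt^q=(1+s^3)(1+t^3)(1+s^mt^m).
\]
These manifolds are holomorphically simply connected in the sense of \cite{Ste23}.
\end{ex}

\subsection{Lie groups, spheres and projective spaces}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Clearly (3) implies (2), and (2) implies (1) by Hodge symmetry. Assume (1). We have
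\[
H^*(M;\Q)=\Lambda P\otimes R,
\]
where $P$ is concentrated in odd degrees and $R$ is a tensor product of truncated polynomial algebras on generators of even degree.

We claim that every $P^k$ has even dimension. Otherwise, let $k$ be the least degree in which it does not. Modulo $2$, the Poincar\'e polynomial of $\Lambda(P^{<k})\otimes R$ contains only even powers of the variable. Hence $b_k(M)\equiv\dim P^k$ is odd, a contradiction.

By the assumption on the factors, $P^3\neq0$. So $H^*(M;\Q)$ is a tensor product of $H^*(S^3\times S^3;\Q)$, of algebras listed in Lemma \ref{lem:examples}, and of $H^*(E^l;\Q)$, where $2l=\dim P^1$. Apply Theorem \ref{thm:A} to the product of the corresponding rigid groups, and multiply the resulting manifold by $E^l$. By the K\"unneth formula, the product is strongly formal and has the rational cohomology ring of $M$. Both spaces are formal over $\R$, hence over $\Q$ \cite{Su77}. So their rational minimal models are isomorphic.
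\end{proof}

A compact connected Lie group which is not covered by Theorem \ref{thm:B} is a torus, and for tori the equivalence is obvious. This gives the statement in the abstract.

\subsection{The least total Betti number}

For the lower bound we use a standard type of integrality argument with Adams operations. The constant is not optimized.

\begin{lem}\label{lem:euler}
Let $X$ be a connected compact complex manifold of dimension $n\geq512$ with total Betti number at most $7$. Then $\chi(X)=0$.
\end{lem}

\begin{proof}
Let $0=d_0<\dots<d_r=n$ be the integers $j$ with $H^{2j}(X;\Q)\neq0$, so $r\leq6$. Write $v$ for the $2$-adic valuation. Let $\mathcal R\subseteq H^{\mathrm{even}}(X;\Q)$ be the $\Z_{(2)}$-span of the Chern characters of topological vector bundles. It is a subring, stable under the Adams operation $\psi^3$, which acts on $H^{2j}$ by $3^j$. The projection onto $H^{2d_i}$ is
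\[
\prod_{l\neq i}\frac{\psi^3-3^{d_l}}{3^{d_i}-3^{d_l}}.
\]
Since $v(3^k-1)\leq2+\log_2k$, there is an integer $0\leq e\leq6(2+\log_2n)$ with $2^e\ch_j(TX)\in\mathcal R$ for all $j$. By the index theorem, an element $\xi\in\mathcal R$ of pure degree $2n$ satisfies $\int_X\xi=\int_X\xi\operatorname{td}(X)\in\Z_{(2)}$.

Newton's identities give
\[
\chi(X)=\int_Xc_n=\sum_{k}\frac{1}{k!}\sum_{j_1+\dots+j_k=n}\pm\int_X\prod_{i=1}^k(j_i-1)!\,\ch_{j_i}(TX),
\]
where all $j_i\geq1$. A product of more than $r$ classes of positive even degree vanishes, so only $k\leq6$ contributes, and then $v(k!)\leq4$. Moreover $v((j-1)!)\geq j-1-\log_2j$. Altogether,
\[
v(\chi(X))\geq n-6(1+\log_2n)-6e-4\geq n-82-42\log_2n>2.
\]
As $|\chi(X)|\leq7$, this forces $\chi(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Example \ref{ex:small} gives $\beta(3)\leq4$ and $\beta(n)\leq8$ for $n\geq4$, with $b_1=b_2=0$ when $n\geq5$. For $n\leq 2$, use projective spaces.

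The total Betti number of a compact complex threefold is even. If it were $2$ for a $\del\delbar$-threefold $X$, the Hodge decomposition would give $\chi(\mathcal O_X)=1$, whereas Riemann--Roch gives $\chi(\mathcal O_X)=c_1c_2/24=0$. So $\beta(3)=4$.

Let $X$ be a connected $\del\delbar$-manifold of dimension $n\geq512$ with total Betti number at most $7$. By Lemma \ref{lem:euler}, the total Betti number is twice the sum of the odd Betti numbers. This sum is even and positive, so it equals $2$. Hence exactly one odd Betti number is non-zero. By Poincar\'e duality it is $b_n$. Thus $n$ is odd and $X$ has the rational cohomology of $S^n\times S^n$.
\end{proof}

\subsection{A question on realizability}\label{sec:question}

The form $\Omega$ is invariant under both left and right translations, so it survives every twist of the kind used here. All our examples therefore have $b_3\geq 2$. This leaves open:

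\begin{que}
Are there, for every $k$, compact $\del\delbar$-manifolds of positive dimension with $b_1=\dots=b_k=0$? For which odd $n\geq5$ is there one with the rational cohomology of $S^n\times S^n$?
\end{que}

By Theorem \ref{thm:C}, an answer to the second part would determine $\beta(n)$ for all large $n$.

\end{document}
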